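\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\spoint}{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf \thesubsection.} }
\newcommand{\tpoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsubsection}{\bf \thesubsubsection.} \textbf{#1} }
\newtheorem*{nthm}{Theorem}
\newtheorem*{nlem}{Lemma}
\newtheorem*{nprop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hG}{\wh{G}}
\newcommand{\hU}{\wh{U}}
\newcommand{\hA}{\wh{A}}
\newcommand{\hK}{\wh{K}}
\newcommand{\hP}{\wh{P}}
\newcommand{\hgam}{\wh{\Gamma}}
\newcommand{\dd}{\mathbf{D}}
\newcommand{\low}{\mathrm{low}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

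\begin{document}

\title[Cuspidal loop Eisenstein series are entire]{A short proof that cuspidal Eisenstein series on loop groups are entire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garland, Miller, and Patnaik showed that a loop group Eisenstein series induced from a spherical cusp form on the underlying Chevalley group converges absolutely for every value of the spectral parameter. We give a short proof of their theorem, including its uniformity statement. The necessary Iwasawa inequality follows from the fact that a nonzero integral vector has length at least one. The proof uses no adeles, no length estimates in the affine Weyl group, and no earlier convergence theorem. The decay of cusp forms that it requires is proved in a brief appendix.
\end{abstract}

\maketitle

\section{Introduction}

\spoint On a finite-dimensional group, an Eisenstein series converges only when its parameter lies far enough to the right, and its continuation generally has poles. Loop groups behave differently. Garland \cite{ga:ragh,ga:abs} proved that their minimal parabolic Eisenstein series converge in the analog of Godement's range, and deduced in \cite{ga:zuck} that the series induced from cusp forms converge in a half plane. Over function fields, Braverman and Kazhdan \cite{bk} found that the cuspidal series have only finitely many nonzero terms at each point. Over $\Q$ the corresponding result is the following theorem of Garland, Miller, and Patnaik.

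\begin{nthm}[\cite{gmp}]
For every spherical cusp form $\phi$ on a Chevalley group over $\Q$, the loop Eisenstein series $E_{\phi,\nu}$ defined in \eqref{eis} is absolutely convergent at all $\nu\in\C$, and its sum is entire in $\nu$.
\end{nthm}

\noindent We prove this in its precise, uniform form as Theorem~\ref{main}.

\spoint The proof in \cite{gmp} treats one Bruhat cell at a time. An adelic computation splits the Iwasawa component of each term into three pieces, and each piece is estimated against the length of the Weyl group element. A decay estimate whose order depends on the cell then reduces the problem to the half plane theorem of \cite{ga:zuck}, and hence to \cite{ga:ragh,ga:abs}. Carbone, Lee, and Liu \cite{cll} follow the same strategy for certain non-affine Kac--Moody groups.

Our argument rests on a symmetry. Let $m(x)$ and $h(x)$ be the central and classical logarithmic Iwasawa coordinates of a point $x$ with degree parameter $r>0$. For $\gamma$ in the arithmetic group, integrality gives the upper bound
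\[
m(\gamma x)\ \le\ m(x)+|h(x)|^2/r+O(1).
\]
This holds for \emph{all} $x$, so we may replace $(\gamma,x)$ by $(\gamma^{-1},\gamma x)$ and obtain
\[
-m(\gamma x)\ \le\ -m(x)+|h(\gamma x)|^2/r+O(1).
\]
Thus the factor $e^{\nu m(\gamma x)}$ in the Eisenstein series grows at most like $e^{C|h(\gamma x)|^2}$, which a cusp form easily absorbs. This replaces all of the Iwasawa inequalities in \cite[\S3]{gmp}. There is enough room that a crude count of the terms, obtained by packing balls, also replaces Garland's convergence theorem.

\spoint Several of the ingredients are old. Bounding the norm of an integral vector from below by its lowest weight component is the device behind the existence of minima in Garland's reduction theory \cite{ga:ihes}. Quadratic relations between the central and classical directions occur in \cite{ga:abs,gmp,dp}. The exponential decay of cusp forms is a theorem of Bernstein, published in a sharp form by Kr\"otz and Opdam \cite{ko}. Our appendix combines his idea of using holomorphic extension with the classical proof of rapid decay \cite[\S I.2]{mw}, on which the appendix of \cite{gmp} is also based. What we have not seen elsewhere is the use of the symmetry above, and the count in Proposition~\ref{count}.

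\section{Notation}

The setting is that of \cite{gmp}. Parts A and B state the standard structure theory we use, and part C introduces the representation in which the estimates take place.

\vspace{3mm}
\begin{center}{\bf A. Finite Dimensional Groups}\end{center}

\spoint\label{finite} Let $\mf g$ be a split simple real Lie algebra with Cartan subalgebra $\mf h$, roots $\Delta$, simple roots $\alpha_1,\dots,\alpha_\ell$, and Weyl group $W$. We write $|\cdot|$ for the invariant Euclidean norms on $\mf h$ and $\mf h^*$ for which long roots have squared length $2$. Let $G=UAK$ be the connected adjoint group, with its standard Iwasawa decomposition. Let $\Gamma\subset G$ be an arithmetic subgroup containing the integral points of the root subgroups. By reduction theory \cite{borel}, $G=\Gamma\mf S$ for a Siegel set
\begin{equation}\label{siegel}
\mf S=\{ue^h\kappa \mid u\in\omega,\ \kappa\in K,\ h\in\mf h,\ \la\alpha_i,h\ra\ge -t_0\text{ for all }i\},
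\end{equation}
where $\omega\subset U$ is compact and $t_0\ge0$.

A \emph{spherical cusp form} is a smooth function $\phi$ on $\Gamma\backslash G/K$ of moderate growth, finite under the center of the enveloping algebra, whose constant terms along proper rational parabolic subgroups vanish. Such a function is bounded \cite[\S I.2]{mw}.

\vspace{3mm}
\begin{center}{\bf B. Loop Groups}\end{center}

\spoint\label{loop} Let $\mf g[z,z^{-1}]\oplus\R h_\iota\oplus\R\dd$ be the untwisted affine algebra, with canonical central element $h_\iota$ and degree operator $\dd$. Its Cartan subalgebra is $\R h_\iota\oplus\mf h\oplus\R\dd$, and we write the dual decomposition as $\R\Lambda\oplus\mf h^*\oplus\R\iota$. The real roots are $a=\alpha+j\iota$ with $\alpha\in\Delta$ and $j\in\Z$. Let $e_a$ be a Chevalley root vector and put $\chi_a(t)=\exp(te_a)$.

Fix a nonzero dominant integral weight $\lambda$ with $\la\lambda,\dd\ra=0$. The irreducible real highest weight module $V^\lambda$ carries a Chevalley lattice $V^\lambda_\Z$ and a positive definite inner product \cite{ga:la,ga:ihes}. The weight spaces are mutually orthogonal, $V_\Z^\lambda$ is a direct sum of full lattices in them, and the inner product is integer valued on $V^\lambda_\Z$.

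The loop group $\hG\subset\operatorname{Aut}(V^\lambda)$ is generated by the products $\prod_{j\ge j_0}\chi_{\alpha+j\iota}(t_j)$, which act on each vector through finitely many factors. Its subgroups $\hgam$ and $\hK$ are the stabilizers of the lattice and of the inner product. Let $\hU$ be the pro-unipotent radical of the standard Borel subgroup $\wh B$, and put $\hA=\exp(\R h_\iota\oplus\mf h)$ and $\hP=\wh BW\wh B$. Let $W^P$ be the set of elements $w$ of the affine Weyl group $\wh W$ with $w\alpha_i>0$ for $1\le i\le\ell$. These represent the cosets $\wh W/W$, and we lift them to $\hG$. The Iwasawa and Bruhat decompositions (\cite[\S\S13--16]{ga:ihes}, \cite[\S6]{ga:lg2}) state that $\hG=\hU\hA\hK$ with unique factors, and that
\begin{equation}\label{bruhat}
\hG=\bigcup_{w\in W^P}\hU w\hP,\qquad\quad
\hU w\hU=\Big(\prod_{a\in\wh\Delta_w}\chi_a(\R)\Big)w\hU .
\end{equation}
Here $\wh\Delta_w=\{a>0\mid w^{-1}a<0\}$ is a finite set of real roots, taken in a fixed order.

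We write $\hU_{\mathcal D}$ for Garland's fundamental domain for $\hgam\cap\hU$ in $\hU$ \cite{ga:ihes,ga:abs}, obtained by confining each coordinate on $\hU$ to a unit interval. Each matrix coefficient of $V^\lambda$ is a polynomial in finitely many of these coordinates, and so is bounded on $\hU_{\mathcal D}$. This is the only property of $\hU_{\mathcal D}$ we need.

\spoint Fix $r>0$, and put $s=e^r$ and $\eta(s)=\exp(r\dd)$. This operator normalizes $\hG$ and $\hU$, so each $x\in\eta(s)\hG$ can be written uniquely as
\begin{equation}\label{iwasawa}
x=u\,e^{H(x)}\kappa,\qquad H(x)=m(x)h_\iota+h(x)+r\dd,
\end{equation}
with $u\in\hU$, $\kappa\in\hK$, $m(x)\in\R$, and $h(x)\in\mf h$.

The Levi factor of $\hP$, modulo its center, is $G$. Denote the resulting map $\hP\to G$ by a bar, take $\Gamma$ to be the image of $\hgam\cap\hP$, and set $\overline x=\overline u\,e^{h(x)}\in G$. For $\delta\in\hgam\cap\hP$ one has
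\begin{equation}\label{equiv}
m(\delta x)=m(x)\qquad\text{and}\qquad \overline{\delta x}\,K=\overline\delta\,\overline x\,K .
\end{equation}
The cuspidal loop Eisenstein series of \cite{ga:zuck,gmp} is
\begin{equation}\label{eis}
E_{\phi,\nu}(x)=\sum_{\gamma\in(\hgam\cap\hP)\backslash\hgam}e^{\nu\, m(\gamma x)}\,\phi(\overline{\gamma x}),\qquad x\in\eta(s)\hG .
\end{equation}
In \cite{gmp} the quantity $e^{m(x)}$ is written $\operatorname{Iw}_{\hA_{cen}}(x)$.

\vspace{3mm}
\begin{center}{\bf C. A Representation Adapted to $\hP$}\end{center}

\spoint\label{module} The kernel of $\dd$ on $V^\lambda$ is a $\mf g$-module of finite dimension $p$. Let $v\in\bigwedge^pV^\lambda$ be the wedge product of a basis of its integral points. Since $\mf g[z]$ kills $v$, it is a highest weight vector of weight $k\Lambda$, where $k=p\la\lambda,h_\iota\ra>0$. The submodule $V$ generated by $v$ is stable under $\hG$. It is integrable, hence irreducible \cite[Corollary 10.4]{kac}.

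Give $V$ the induced $\hK$-invariant inner product and the $\hgam$-stable lattice $V_\Z=V\cap\bigwedge^pV^\lambda_\Z$. The weight spaces are again orthogonal, the weight components of a vector in $V_\Z$ lie in $V_\Z$, and nonzero vectors in $V_\Z$ have norm at least $1$. Define the constant $b$ by $\|v\|=e^{kb}$. As $\hU$ fixes $v$, \eqref{iwasawa} gives
\begin{equation}\label{height}
\|x^{-1}v\|=e^{k(b-m(x))}.
\end{equation}

Every weight of $V$ has the form $\mu=k\Lambda+\mu_{cl}-d(\mu)\iota$, where $\mu_{cl}$ is in the root lattice of $\mf g$ and the \emph{depth} $d(\mu)$ is a nonnegative integer. The standard inequality $(\mu|\mu)\le(k\Lambda|k\Lambda)$ \cite[Proposition 11.4(a)]{kac} reads
\begin{equation}\label{parabola}
|\mu_{cl}|^2\le 2k\,d(\mu).
\end{equation}

\spoint Order the weights totally, using the lexicographic order on coefficients with respect to the simple affine roots. Adding a positive root then increases a weight. For $0\ne\xi\in V$, let $\xi^{\low}$ be its nonzero component of lowest weight. An element of $\hU$ changes a weight vector only by terms of higher weight. Therefore
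\begin{equation}\label{lowest}
(u\xi)^{\low}=\xi^{\low}\ \text{ for }u\in\hU,\qquad\text{and}\qquad \|\xi^{\low}\|\ge1\ \text{ for }0\neq\xi\in V_\Z .
\end{equation}

\section{An Iwasawa inequality and a counting estimate}

\spoint\label{basic} For $\gamma\in\hgam$ and $x\in\eta(s)\hG$ put
\begin{equation}\label{tau}
\tau(\gamma,x)=m(x)-m(\gamma x)+\frac{|h(x)|^2}{r}+b .
\end{equation}
By \eqref{equiv}, this depends on $\gamma$ only through its coset in $(\hgam\cap\hP)\backslash\hgam$.

\begin{nlem}
Write $x=ue^{H(x)}\kappa$ as in \eqref{iwasawa}. Let $\xi=\gamma^{-1}v$, and let $d$ be the depth of $\xi^{\low}$. Then
\[
\|u^{-1}\xi\|\le e^{k\tau(\gamma,x)}\qquad\text{and}\qquad rd\le 2k\,\tau(\gamma,x).
\]
\end{nlem}

\begin{proof}
By \eqref{parabola} and the inequality of arithmetic and geometric means, every weight $\mu$ satisfies $\la\mu_{cl},h(x)\ra\le k|h(x)|^2/r+r\,d(\mu)/2$. Hence
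\[
\la\mu,H(x)\ra\le k\,m(x)+k|h(x)|^2/r-r\,d(\mu)/2 .
\]
Let $u^{-1}\xi=\sum_\mu\zeta_\mu$ be the weight decomposition. Applying \eqref{height} to $\gamma x$ gives
\[
\sum_\mu e^{-2\la\mu,H(x)\ra}\|\zeta_\mu\|^2=\|x^{-1}\gamma^{-1}v\|^2=e^{2k(b-m(\gamma x))}.
\]
The last two displays yield
\[
\sum_\mu e^{r\,d(\mu)}\|\zeta_\mu\|^2\le e^{2k\tau(\gamma,x)} .
\]
The first claim follows because depths are nonnegative. The second follows because, by \eqref{lowest}, one of the $\zeta_\mu$ is $\xi^{\low}$ and has norm at least $1$.
\end{proof}

\spoint\label{ineq} We can now prove the main inequality.

\begin{nthm}
For all $\gamma\in\hgam$ and $x\in\eta(s)\hG$,
\[
0\ \le\ \tau(\gamma,x)\ \le\ \frac{|h(x)|^2+|h(\gamma x)|^2}{r}+2b .
\]
\end{nthm}

\begin{proof}
Both $\tau(\gamma,x)$ and $\tau(\gamma^{-1},\gamma x)$ are nonnegative by Lemma~\ref{basic}. By \eqref{tau}, their sum is the expression on the right.
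\end{proof}

\spoint\label{tangent} Next we count the cosets on which $\tau$ is small. For $w\in W^P$ put $v_w=wv$. The stabilizer of $\Lambda$ in $\wh W$ is $W$ \cite[Proposition 3.12(a)]{kac}, so the vectors $v_w$ have distinct weights. Since $\hP$ preserves $\R v$, \eqref{bruhat} shows that $\hG v$ is covered by the cells
\[
\mathcal C_w=\R^*\,\hU v_w,\qquad w\in W^P .
\]
A vector in $\mathcal C_w$ has its lowest component in $\R^*v_w$. In particular, an element of $\hG$ fixing $v$ must lie in $\hP$.

Let $T_w$ be the span of $v_w$ and the vectors $e_av_w$ with $a\in\wh\Delta_w$. If $v_w$ has depth $d$, then $e_{\alpha+j\iota}v_w=0$ for $j>d$, so
\begin{equation}\label{dimT}
\dim T_w\le 1+(d+1)\,\#\Delta .
\end{equation}

\begin{nlem}
If $\xi$ and $\xi'$ are distinct vectors in $\mathcal C_w$, then $(\xi'-\xi)^{\low}\in T_w$.
\end{nlem}

\begin{proof}
By \eqref{lowest} we may translate both vectors by an element of $\hU$ and assume that $\xi=cv_w$. By \eqref{bruhat} we can write $\xi'=c'\prod_{a\in\wh\Delta_w}\chi_a(t_a)v_w$. If $c'\ne c$, then $(\xi'-\xi)^{\low}=(c'-c)v_w$.

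If $c'=c$, let $a$ be the lexicographically smallest root with $t_a\ne0$. Then
\[
\xi'-\xi=c\,t_a\,e_av_w+(\text{terms of higher weight}),
\]
and it remains to see that $e_av_w\ne0$. The negative root $w^{-1}a$ is not in $\Delta$, because $w\in W^P$ keeps the negative roots of $\mf g$ negative. Its coroot therefore pairs nontrivially with $k\Lambda$. Since $e_{-w^{-1}a}v=0$, this forces $e_{w^{-1}a}v\ne0$. Now apply $w$.
\end{proof}

\spoint\label{count} Let $S_n(x)$ be the set of cosets $\gamma\in(\hgam\cap\hP)\backslash\hgam$ with $\tau(\gamma,x)\le n$.

\begin{nprop}
{\rm (i)} There is a constant $C$ such that $\#S_n(x)\le e^{Cn^2}$ for all $n\ge1$ and all $x\in\eta(s)\hG$.

{\rm (ii)} For each $n$, the union of the sets $S_n(x)$ over $x\in\eta(s)\hU_{\mathcal D}\hA\hK$ is finite.
\end{nprop}

\begin{proof}
Write $x=ue^{H(x)}\kappa$ and choose a representative $\gamma$ of each coset in $S_n(x)$. The vectors $\xi=\gamma^{-1}v\in V_\Z$ are distinct, since the stabilizer of $v$ lies in $\hP$. By Lemma~\ref{basic}, each satisfies $\|u^{-1}\xi\|\le e^{kn}$ and lies in a cell $\mathcal C_w$ for which $v_w$ has depth at most $2kn/r$. By \eqref{parabola} there are $O(n^{1+\ell/2})$ such $w$.

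(i) Suppose that two of these vectors $\xi\ne\xi'$ lie in the same cell $\mathcal C_w$. By \eqref{lowest} and Lemma~\ref{tangent}, the lowest component of $u^{-1}\xi'-u^{-1}\xi$ lies in $T_w$ and has norm at least $1$. It is orthogonal to the other components. Hence the orthogonal projections of $u^{-1}\xi$ and $u^{-1}\xi'$ to $T_w$ are at least $1$ apart. All of these projections lie in a ball of radius $e^{kn}$. Comparing volumes, the cell contains at most $(1+2e^{kn})^{\dim T_w}$ of our vectors. Since $\dim T_w=O(n)$ by \eqref{dimT}, summing over $w$ proves (i).

(ii) The weight spaces of depth at most $2kn/r$ span a finite-dimensional $\hU$-stable subspace, which contains every $\xi$. The elements $u\in\eta(s)\hU_{\mathcal D}\eta(s)^{-1}$ act on it with bounded operator norm. So $\xi=u(u^{-1}\xi)$ lies in a bounded subset of a lattice of finite rank, independently of $x$.
\end{proof}

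\section{Absolute convergence for all $\nu$}

\spoint\label{main} We now state the theorem of \cite{gmp} in full.

\begin{nthm}
Let $\phi$ be a spherical cusp form. For every $x\in\eta(s)\hG$, the series $E_{\phi,\nu}(x)$ converges absolutely for all $\nu\in\C$ and defines an entire function of $\nu$. If $\hA_{cpt}\subset\hA$ is compact and $R>0$, the series of absolute values converges uniformly for $x\in\eta(s)\hU_{\mathcal D}\hA_{cpt}\hK$ and $|\re\nu|\le R$.
\end{nthm}

\spoint\label{decay} The analytic input is the following form of Bernstein's theorem, which is proved in the appendix.

\begin{nthm}
Let $\phi$ be a spherical cusp form. There is a constant $c>0$ such that
\[
|\phi(ue^h\kappa)|\ll\exp\big(-c\,e^{c|h|}\big)\qquad\text{for all }ue^h\kappa\in\mf S .
\]
\end{nthm}

\spoint We prove Theorem~\ref{main}. Let $|\re\nu|\le R$, and let $x$ range over the larger set $\eta(s)\hU\hA_{cpt}\hK$, on which $m(x)$ and $h(x)$ are bounded. Implied constants below do not depend on $x$, $\nu$, or $\gamma$.

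\tpoint{Step 1: Bounding one term.} By \eqref{equiv} and $G=\Gamma\mf S$, each coset has a representative $\gamma$ with $\overline{\gamma x}\in\mf S$. Put $\tau=\tau(\gamma,x)$. Theorem~\ref{ineq} gives $0\le\tau\ll1+|h(\gamma x)|^2$. Since $e^{c|h|}$ outgrows every polynomial in $|h|$, Theorem~\ref{decay} then gives $|\phi(\overline{\gamma x})|\ll e^{-\tau^3}$. Also $m(\gamma x)=-\tau+O(1)$ by \eqref{tau}. Therefore
\begin{equation}\label{term}
\big|e^{\nu\,m(\gamma x)}\phi(\overline{\gamma x})\big|\ \ll\ e^{R\tau-\tau^3}.
\end{equation}

\tpoint{Step 2: Summing.} Group the cosets according to the integer $n\ge0$ with $n\le\tau<n+1$. By \eqref{term} and Proposition~\ref{count}(i), for every integer $n_0\ge0$ we have
\begin{equation}\label{tail}
\sum_{\tau(\gamma,x)\ge n_0}\big|e^{\nu\,m(\gamma x)}\phi(\overline{\gamma x})\big|\ \ll\ \sum_{n\ge n_0}e^{C(n+1)^2+R(n+1)-n^3}.
\end{equation}
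The right side is finite and tends to $0$ as $n_0\to\infty$. The cosets omitted on the left lie in the finite set $S_{n_0}(x)$. Thus for each $x$ the series converges absolutely, uniformly for $|\re\nu|\le R$. Since $R$ and $\hA_{cpt}$ are arbitrary, its sum is entire for every $x\in\eta(s)\hG$.

When $x\in\eta(s)\hU_{\mathcal D}\hA_{cpt}\hK$, Proposition~\ref{count}(ii) places the omitted cosets in a finite set that does not depend on $x$. Hence the convergence is uniform in $x$ as well. \qed

\tpoint{Remark.} For any fixed real $\nu_0$, the right side of \eqref{term} is $\ll e^{-\nu_0\tau}\ll e^{\nu_0m(\gamma x)}$. So $E_{\phi,\nu}$ is dominated term by term by $\sum_\gamma e^{\nu_0m(\gamma x)}$, which is the series shown in \cite{ga:zuck} to converge for large $\nu_0$. If one quotes that result, as \cite{gmp} does, then \S\ref{tangent}, \S\ref{count}, and Step 2 can be omitted.

\appendix

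\section{Exponential decay of cusp forms}

This appendix proves Theorem~\ref{decay}, in the notation of \S\ref{finite}. Regard $G$ and $\mf g$ as acting on $\mf g$ by the adjoint representation, and let $\|\cdot\|$ be the operator norm for a $K$-invariant inner product. Elements of $\mf g$ act on functions as left-invariant vector fields.

\subsection{Derivative estimates}\label{analytic}

\begin{nlem}
There is a constant $C_1$ such that, for all $N\ge1$ and $Y_1,\dots,Y_N\in\mf g$,
\[
\|Y_1\cdots Y_N\phi\|_\infty\le(C_1N)^N\,\|Y_1\|\cdots\|Y_N\| .
\]
\end{nlem}

\begin{proof}
Some monic polynomial $L$ in the Laplacian of $G/K$ annihilates $\phi$. Let $\mathcal B$ be the Banach space, under the sup norm, of bounded continuous functions $f$ on $G/K$ with $Lf=0$ as distributions. Solutions of an elliptic equation with analytic coefficients are real analytic \cite[Theorem 7.5.1]{hor}, so this holds for every $f\in\mathcal B$. The inclusion $\mathcal B\to C^\infty(G)$ is continuous by the closed graph theorem. Hence the convex symmetric sets
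\[
\mathcal B_j=\big\{f\in\mathcal B\ \big|\ |(Y_1\cdots Y_Nf)(1)|\le(jN)^N\text{ whenever }N\ge1\text{ and all }\|Y_i\|\le1\big\}
\]
are closed, for $j=1,2,\dots$.

These sets cover $\mathcal B$. Indeed, each $f\in\mathcal B$ extends to a bounded holomorphic function near $1$ in the complexification of $G$. If $|z_i|\le\epsilon/N$ and $\|Y_i\|\le1$, then $\|e^{z_1Y_1}\cdots e^{z_NY_N}-1\|\le e^\epsilon-1$. So for some $\epsilon>0$ depending only on $f$, Cauchy's estimate on this polydisc gives $|(Y_1\cdots Y_Nf)(1)|\ll_f(N/\epsilon)^N$.

By Baire's theorem some $\mathcal B_j$ has an interior point, and therefore contains a ball about $0$. The left translates of $\phi$ lie in $\mathcal B$ and all have norm $\|\phi\|_\infty$. A single positive scalar thus carries all of them into $\mathcal B_j$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{decay}}

Let $\alpha$ be a simple root. Let $U^\alpha$ be the unipotent radical of the corresponding maximal parabolic subgroup, and let $\{X_i\}$ be a basis of its Lie algebra $\mf u^\alpha$. On the compact connected manifold $(\Gamma\cap U^\alpha)\backslash U^\alpha$, the vector fields $X_i$ span every tangent space and preserve the invariant measure. By the mean value theorem, every smooth function $F$ of mean zero on this manifold satisfies $\|F\|_\infty\le C_2\max_i\|X_iF\|_\infty$ for a fixed $C_2$. Each $X_iF$ again has mean zero, so
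\begin{equation}\label{poincare}
\|F\|_\infty\le C_2^N\max_{i_1,\dots,i_N}\|X_{i_1}\cdots X_{i_N}F\|_\infty\qquad\text{for all }N\ge1 .
\end{equation}

Let $g=ue^h\kappa\in\mf S$ and take $F(n)=\phi(ng)$, which has mean zero by cuspidality. Then
\[
(X_{i_1}\cdots X_{i_N}F)(n)=(Y_{i_1}\cdots Y_{i_N}\phi)(ng),\qquad\text{where }Y_i=\Ad(g^{-1})X_i .
\]
Since $u\in\omega$, the vector $\Ad(u^{-1})X_i$ stays in a bounded subset of $\mf u^\alpha$. Each root $\beta$ of $\mf u^\alpha$ is $\alpha$ plus a sum of simple roots, so $\la\beta,h\ra\ge\la\alpha,h\ra-O(1)$ by \eqref{siegel}. Hence $\|Y_i\|\ll e^{-\la\alpha,h\ra}$. Now \eqref{poincare} and Lemma~\ref{analytic} give a constant $C_3$, independent of $g$ and $\alpha$, such that
\[
|\phi(g)|\le\big(C_3Ne^{-\la\alpha,h\ra}\big)^N\qquad\text{for all }N\ge1 .
\]

Put $y=e^{\la\alpha,h\ra-1}/C_3$. If $y\ge1$, the choice $N=\lfloor y\rfloor$ gives $|\phi(g)|\le e^{-N}\le e^{1-y}$. If $y<1$, then $|\phi(g)|\le\|\phi\|_\infty\,e^{1-y}$. Finally, choose $\alpha$ so that $\la\alpha,h\ra$ is largest. Because every $\la\alpha_i,h\ra\ge-t_0$, we have
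\[
\la\alpha,h\ra\ \ge\ \max_i|\la\alpha_i,h\ra|-2t_0\ \ge\ c_1|h|-2t_0
\]
for some $c_1>0$ depending only on $\Delta$. Thus $y\ge c\,e^{c|h|}$ for a fixed $c>0$, and the theorem follows. \qed

\end{document}
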